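\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{introtheorem}{Theorem}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{se}[prop]{}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Discriminants, inertia and Bauer's theorem]{Discriminants, Inertia and \\ Bauer's Theorem for Non-normal Fields}
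\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The splitting of rational primes in a number field does not determine the field. We show that ramification in its abelian extensions does. The first part gives a version of Bauer's theorem that holds without normality: for a large prime $\ell$, a number field $K$ embeds into $L$ exactly when every squarefree conductor norm of a cyclic extension of $L$ of degree $\ell$ also occurs over $K$.

The second part shows that a number field is determined by a bare set of integers, namely the discriminants of its abelian extensions. When counted with multiplicity, cyclic cubic extensions suffice, provided that $3$ divides neither the degree nor the discriminant of the field. A number field is also determined by its abelianized Galois group with the inertia subgroups, and by its Deligne--Ribet monoid as an abstract monoid. No Frobenius elements are needed. The last two statements fail for global function fields.
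\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Which arithmetic data suffice to recognise a number field, or to decide whether one number field is contained in another? The question goes back to Kronecker; see \cite{Klingen} for its history. We list some negative (\textbf{N}) and positive (\textbf{Y}) answers.
\begin{enumerate}
\item[\textbf{(N1)}] \textbf{Splitting of primes.} By Bauer's theorem \cite{Bauer}, a field $K$ that is \emph{normal} over $\Q$ embeds into $L$ as soon as every prime with a factor of degree one in $L$ has such a factor in $K$. Without normality this is false, and even the zeta function does not determine the field (Ga{\ss}mann \cite{G}, Perlis \cite{Perlis}). For instance,
$$\Q(\sqrt[8]{5}) \mbox{ and } \Q(\sqrt[8]{80})$$
have the same zeta function and are not isomorphic, cf.\ \cite{dSP}.
\item[\textbf{(N2)}] \textbf{Class groups.} Non-isomorphic fields can share their zeta function, class group and idele class group all at once (Prasad \cite{Prasad}).
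\item[\textbf{(N3)}] \textbf{Small Galois groups.} The abelianized absolute Galois group $G_K^{\ab}$ does not determine $K$ (Onabe; see \cite{AS}), and neither does the maximal two-step nilpotent quotient (Koymans and Pagano \cite{KP}).
\end{enumerate}
On the other side:
\begin{enumerate}
\item[\textbf{(Y1)}] \textbf{Large Galois groups.} The absolute Galois group determines the field (Neukirch and Uchida, \cite[Ch.\ XII]{NSW}), and so does its maximal three-step solvable quotient (Sa\"idi and Tamagawa \cite{ST}).
\item[\textbf{(Y2)}] \textbf{Abelian $L$-series.} Two fields are isomorphic if some isomorphism between their groups of Dirichlet characters preserves $L$-series (\cite{CM}, \cite{CSLMS}). Smit \cite{Smit1}, \cite{Smit2} refined this to characters of prime order and to embeddings, and Zheng \cite{Zheng} reconstructs the field from the $L$-series. The set of zeta functions of the abelian extensions of $K$ also determines $K$ (de Smit; Solomatin \cite{Sol}).
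\item[\textbf{(Y3)}] \textbf{Artin reciprocity.} A global field is determined by $G_K^{\ab}$ with its inertia subgroups and Frobenius elements, or equivalently by its Deligne--Ribet monoid with the submonoid of ideals (Cornelissen, Li, Marcolli and Smit \cite[\S 3]{CLMS}).
\end{enumerate}

Each positive answer either takes as input, or first recovers, the way primes \emph{split} in extensions of $K$. This leaves open whether it is enough to know how they \emph{ramify} in abelian extensions. We prove that it is, even for a very coarse record of ramification. Write $d_M$ for the absolute value of the discriminant of a number field $M$, and put
$$\Disc(K):=\{\, d_M \ :\ M/K \mbox{ finite abelian}\,\}\subseteq \Z_{\geq 1}.$$
This is just a set of integers. It carries no multiplicities, and its elements are not labelled by degrees or Galois groups.

\begin{introtheorem}\label{T1}
For number fields $K$ and $L$, these two statements are equivalent:
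\begin{enumerate}
\item[\textup{(i)}] \textup{[Isomorphism]} $K\cong L$;
\item[\textup{(ii)}] \textup{[Same discriminants]} $\Disc(K)$ and $\Disc(L)$ agree up to finitely many elements.
\end{enumerate}
\end{introtheorem}

Thus in the theorem of de Smit and Solomatin, each zeta function $\zeta_M$ can be replaced by the single integer $d_M$ that appears in its functional equation.

Theorem \ref{T1} rests on a substitute for Bauer's theorem that is valid for all fields. For an odd prime $\ell$, let $\Cond_\ell(K)$ be the set of squarefree integers $m>1$ that occur as the norm of the conductor of a cyclic extension of $K$ of degree $\ell$.

\begin{introtheorem}\label{T2}
Let $K$ and $L$ be number fields, let $n=[K:\Q]$, and let $\ell>n^{n/2}$ be an odd prime that does not divide $d_Kd_L$. These two statements are equivalent:
\begin{enumerate}
\item[\textup{(a)}] \textup{[Embedding]} $K$ is isomorphic to a subfield of $L$;
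\item[\textup{(b)}] \textup{[Inclusion of conductors]} $\Cond_\ell(L)\subseteq\Cond_\ell(K)$.
\end{enumerate}
If $K$ is not a CM field, the bound $\ell>n$ suffices, and \textup{(b)} has to be checked only for prime numbers outside a set of density zero.
\end{introtheorem}

If discriminants are counted with multiplicity, $\ell$ need not be large. Consider the Dirichlet series
$$Z_{K,\ell}(s):=\sum_{M} d_M^{-s},$$
where $M$ runs over the cyclic extensions of $K$ of degree $\ell$. Up to normalization, this is the series from which the asymptotic number of such extensions is derived (\cite{Wright}, \cite{CDO}).

\begin{introtheorem}\label{T3}
Let $K$ and $L$ be number fields, and let $\ell$ be an odd prime that does not divide $[K:\Q]\cdot d_K$. These two statements are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \textup{[Isomorphism]} $K\cong L$;
\item[\textup{(iii)}] \textup{[Same counting series]} $Z_{K,\ell}(s)=Z_{L,\ell}(s)$.
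\end{enumerate}
\end{introtheorem}

For example, counting cyclic cubic extensions distinguishes $\Q(\sqrt[8]{5})$ from every other number field.

The last theorem is structural. Let $\hat\cO_K$ be the ring of integral finite adeles and $\vartheta\colon \hat\cO_K^*\to G_K^{\ab}$ the reciprocity map. The \emph{Deligne--Ribet monoid} (\cite{DR}, \cite[Prop.\ 8.2]{Yal}) is
$$X_K:=(G_K^{\ab}\times\hat\cO_K)\big/\{(\vartheta(u)^{-1},u): u\in\hat\cO_K^*\},$$
under multiplication. We write $I_\p\subseteq G_K^{\ab}$ for the inertia group of a finite prime $\p$.

\begin{introtheorem}\label{T4}
For number fields $K$ and $L$, these three statements are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \textup{[Isomorphism]} $K\cong L$;
\item[\textup{(iv)}] \textup{[Same inertia]} there are a topological isomorphism $\psi\colon G_K^{\ab}\isomto G_L^{\ab}$ and a bijection $\p\mapsto\p'$ between the finite primes of $K$ and $L$ such that $\psi(I_\p)=I_{\p'}$ for all $\p$;
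\item[\textup{(v)}] \textup{[Same monoid]} $X_K$ and $X_L$ are isomorphic as abstract monoids.
\end{enumerate}
\end{introtheorem}

So for number fields, the Frobenius elements and the submonoid of ideals can be deleted from \textbf{(Y3)}. For function fields they cannot (Proposition \ref{ff}).

\medskip

Here is an outline of the proofs. By class field theory, a set of primes is the ramification locus of a tame cyclic extension of degree $\ell$ exactly when the power residue symbols at these primes satisfy a linear relation on the virtual units. Conductors therefore carry information about units modulo $\ell$-th powers. Inside a common normal closure, the units of a field remember the field, unless it is a CM field. In the non-CM case, Chebotarev's theorem then gives single primes that can ramify over $L$ and not over $K$. A CM field has essentially the same units as its real subfield, and single primes need not suffice (Proposition \ref{cmex}). There we use several primes at once, chosen by a counting argument. This proves Theorem \ref{T2}.

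Theorem \ref{T1} follows once we arrange, by congruences, that the degree of an extension can be read off from its discriminant. For Theorem \ref{T3}, we write the coefficients of $Z_{K,\ell}$ as character sums and apply Fourier inversion. This makes $K$ and $L$ arithmetically equivalent over a common subfield of index at most six, which forces them to be isomorphic. Theorem \ref{T4} reduces to Theorem \ref{T2}.

\begin{remark*}[Sources of the tools]
The criterion for prescribed ramification is due to Gras and Munnier \cite{GM}. Its expression as a character sum over virtual units is classical in the counting of abelian extensions (\cite{Wright}, \cite{CDO}). Separating multiplicative subgroups by Kummer theory and Chebotarev's theorem is the method of the support problem \cite{CS}. Two devices come from Cornelissen and Marcolli \cite[\S\S 7, 12]{CM}: the use of orthogonality of characters to turn equal Dirichlet series into equal counting functions, and the description of quotients of $G_K^{\ab}$ by idempotents of $X_K$ (see also \cite[\S 7]{CLMS}).
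\end{remark*}

\begin{remark*}[A local analogue]
Mochizuki \cite{Mo} proved that a $p$-adic field is determined by its absolute Galois group with the ramification filtration. Theorem \ref{T4} is a global statement of the same kind, in which the abelianized group and its inertia subgroups are already enough.
\end{remark*}

\section*{Notation}

Number fields are subfields of a fixed algebraic closure of $\Q$, and $\ell$ is always an odd prime. A \emph{CM field} is a totally imaginary quadratic extension of a totally real field. This includes imaginary quadratic fields.

\medskip
\begin{footnotesize}
\noindent $A/\ell$ \dotfill the group $A/A^\ell$, written additively as an $\F_\ell$-vector space\\
\noindent $V^\vee$ \dotfill dual of an $\F_\ell$-vector space $V$\\
\noindent $\Nm$ \dotfill absolute norm of an ideal\\
\noindent $\cO_\p$ \dotfill completion of the ring of integers $\cO_K$ at $\p$\\
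\noindent $\Cl_K$ \dotfill class group of $K$\\
\noindent $s_K$ \dotfill number of infinite places of $K$\\
\noindent $V_K$ \dotfill virtual units modulo $\ell$-th powers (Definition \ref{virt})\\
\noindent $W_K$ \dotfill $\cO_K^*/\ell$\\
\noindent $\lambda_\p$ \dotfill power residue symbol at $\p$, as a linear form on $V_K$
\end{footnotesize}

\part{CONDUCTORS AND EMBEDDINGS OF NUMBER FIELDS}

\section{Conductors and virtual units}

\begin{df}\label{virt}
Let $V_K\subseteq K^*/\ell$ consist of the classes of those $a\in K^*$ for which $(a)$ is the $\ell$-th power of a fractional ideal. This is a finite group, and for every prime $\p$ its image in $K_\p^*/\ell$ lies in $\cO_\p^*/\ell$. If $\Nm\p\equiv 1 \bmod \ell$, we get a linear form
$$\lambda_\p\colon V_K\longrightarrow \cO_\p^*/\ell=(\cO_K/\p)^*/\ell\cong\F_\ell .$$
It is defined up to a factor in $\F_\ell^*$, and it can be computed by reducing a representative that is a unit at $\p$.
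\end{df}

We need the theorem of Gras and Munnier (\cite{GM}, \cite[V.2.4.2]{Gras}) in a counting form, so we recall the proof.

\begin{prop}\label{crit}
Let $\p_1,\dots,\p_k$ be distinct primes of $K$, with $k\geq1$. The number of cyclic extensions of $K$ of degree $\ell$ and conductor $\p_1\cdots\p_k$ is zero unless $\Nm\p_i\equiv1 \bmod \ell$ for all $i$. In that case it equals
$$\frac{|\Cl_K/\ell|}{\ell-1}\cdot\#\Big\{(a_i)\in(\F_\ell^*)^k\ :\ \sum_i a_i\lambda_{\p_i}=0\Big\}.$$
\end{prop}

\begin{proof}
By class field theory, $G_K^{\ab}/\ell$ is the group of ideles modulo $K^*$ and $\ell$-th powers. Since $\ell$ is odd, the archimedean components are $\ell$-th powers. We obtain an exact sequence
$$V_K\longrightarrow\prod_\p\cO_\p^*/\ell\longrightarrow G_K^{\ab}/\ell\longrightarrow \Cl_K/\ell\longrightarrow0 .$$
A continuous character $G_K^{\ab}\to\F_\ell$ has conductor $\p_1\cdots\p_k$ exactly when its pullback to $\prod\cO_\p^*$ is a sum of non-zero characters of the $k$ groups $(\cO_K/\p_i)^*$. Such sums exist only if all $\Nm\p_i\equiv1\bmod\ell$, and are then indexed by $(a_i)\in(\F_\ell^*)^k$. A sum is a pullback if and only if it vanishes on $V_K$, and it then comes from $|\Cl_K/\ell|$ characters. Each extension accounts for $\ell-1$ characters.
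\end{proof}

\begin{cor}\label{easy}
If $K\subseteq L$, then $\Cond_\ell(L)\subseteq\Cond_\ell(K)$.
\end{cor}

\begin{proof}
Let $p_1\cdots p_k\in\Cond_\ell(L)$. There are primes $\q_i$ of $L$ of norm $p_i$ and a relation $\sum a_i\lambda_{\q_i}=0$ with all $a_i\neq0$. The prime $\p_i$ of $K$ below $\q_i$ has the same residue field as $\q_i$, so $\lambda_{\p_i}$ is the pullback of $\lambda_{\q_i}$ along $V_K\to V_L$. Hence $\sum a_i\lambda_{\p_i}=0$.
\end{proof}

\section{Units modulo $\ell$-th powers}

\begin{se}\label{setup}
In this section, $N$ is a finite Galois extension of $\Q$ that is unramified at $\ell$. We put $G=\Gal(N/\Q)$ and $V=V_N$.

The field $N$ contains no primitive $\ell$-th root of unity. So if $F$ is a subfield and $y\in N^*$ satisfies $y^\ell\in F$, then $y$ is fixed by $\Gal(N/F)$. Thus $F^*/\ell\to N^*/\ell$ is injective, and we may regard
$$W_F\subseteq V_F\subseteq V,\qquad \dim W_F=s_F-1 .$$
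Every embedding $\rho\colon F\to N$ induces an injective linear map $V_F\to V$, again denoted by $\rho$.
\end{se}

\begin{lem}\label{descent}
Let $F\subseteq F'\subseteq N$, with $[F':F]$ prime to $\ell$.
\begin{enumerate}
\item[\textup{(i)}] An element of $W_{F'}$ that is fixed by $\Gal(N/F)$ lies in $W_F$.
\item[\textup{(ii)}] If $F'/F$ is cyclic with generator $\gamma$, then the characteristic polynomial of $\gamma$ on $W_{F'}$ is
$$\frac{1}{X-1}\prod_v (X^{e_v}-1).$$
Here $v$ runs over the infinite places of $F$, and $e_v$ is the number of places of $F'$ above $v$. Each factor $X^{e_v}-1$ is separable, so every eigenspace has dimension at most $s_F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The norm from $F'$ to $F$ of such an element $u$ is $[F':F]u$, and it lies in $W_F$.

(ii) The space $W_{F'}$ is the reduction of the lattice $\cO_{F'}^*/\mathrm{torsion}$. By Dirichlet's theorem, this lattice spans the hyperplane of sum zero in the real permutation representation on the infinite places of $F'$. This gives the polynomial. Each $e_v$ divides $[F':F]$, so it is prime to $\ell$.
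\end{proof}

\begin{prop}\label{units}
Let $F\subseteq N$ have degree prime to $\ell$, and suppose that $F$ is not a CM field. Let $\rho,\rho'\colon F\to N$ be embeddings.
\begin{enumerate}
\item[\textup{(i)}] If $L\subseteq N$ is a subfield with $\rho W_F\subseteq V_L$, then $\rho F\subseteq L$.
\item[\textup{(ii)}] If $F$ is totally real of degree at least $3$, and $\rho=a\rho'$ on $W_F$ for some $a\in\F_\ell^*$, then $\rho=\rho'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $\rho$ is the inclusion. Put $F_1=F\cap L$. The elements of $W_F$ are fixed by $\Gal(N/F)$ and by $\Gal(N/L)$, and these groups generate $\Gal(N/F_1)$. Lemma \ref{descent}(i) gives $W_F=W_{F_1}$, so $s_F=s_{F_1}$. If $F_1\neq F$, then
$$s_F\geq\tfrac12[F:\Q]\geq[F_1:\Q]\geq s_{F_1}.$$
Equality throughout means that $F$ is totally imaginary, $[F:F_1]=2$, and $F_1$ is totally real. This was excluded, so $F_1=F$.

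(ii) By (i) with $L=\rho'F$, the two embeddings have the same image. So $\gamma=\rho'^{-1}\rho$ is an automorphism of $F$, and it acts on $W_F$ as the scalar $a$. Let $e$ be its order and $f=[F:\Q]$. By Lemma \ref{descent}(ii),
$$(X-a)^{f-1}=(X^e-1)^{f/e}/(X-1).$$
If $e\geq3$, or if $e=2$ and $f\geq4$, the right side has two distinct roots. Hence $e=1$.
\end{proof}

\section{Primes of prescribed type}

We keep the notation of \ref{setup}.

\begin{df}
A \emph{type} is a pair $(g,\phi)\in G\times V^\vee$. A prime number $p$ \emph{realizes} this type if $p\equiv1\bmod\ell$, if $p$ is unramified in $N$, and if for every subfield $F\subseteq N$ there is a bijection
$$\{\sigma\colon F\to N\ :\ g\sigma=\sigma\}\longrightarrow\{\mbox{primes of $F$ of norm $p$}\},\qquad\sigma\mapsto\p_\sigma,$$
such that $\lambda_{\p_\sigma}=\phi\circ\sigma$ on $V_F$, up to a factor in $\F_\ell^*$.
\end{df}

Condition \eqref{star} in the next statement is used only for Theorem \ref{T1}.

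\begin{prop}\label{cheb}
There is an integer $w\geq1$, depending on $N$ but not on $\ell$, with the following property. Every type is realized by all primes $p$ in a set of positive density, and these primes can be taken to satisfy
\begin{equation}\label{star}
\mbox{every positive divisor $e<\ell$ of $p^{|G|}-1$ divides $w$.}
\end{equation}
\end{prop}

\begin{proof}
We first define $w$. For $g\in G$, the values of the cyclotomic character on the lifts of $g$ to $\Gal(\overline\Q/\Q)$ form a non-empty open subset of $\prod_q\Z_q^*$. It contains a product of non-empty open sets $U_q$, with $U_q=\Z_q^*$ for almost all $q$. If $U_q=\Z_q^*$ and $q-1>|G|$, let $z_q$ be a primitive root modulo $q$. For the finitely many other $q$, let $z_q\in U_q$ be an element of infinite order. Then $z=(z_q)$ is the cyclotomic character of a lift $\tilde g$, and $z^{|G|}-1$ generates the ideal $w_g\hat\Z$ for a positive integer $w_g$. Put $w=\prod_g w_g$.

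Now fix $\ell$ and a type $(g,\phi)$. Put $R=(\ell-1)!$ and $N'=N(\mu_R)$. The field $N'$ is unramified at $\ell$, so it is linearly disjoint from $\Q(\mu_\ell)$, and $V$ injects into $N'^*/\ell$ by the argument of \ref{setup}. It also injects into $N'(\mu_\ell)^*/\ell$, because $[N'(\mu_\ell):N']$ is prime to $\ell$. The field
$$\tilde N=N'(\mu_\ell,\sqrt[\ell]{V})$$
is Galois over $\Q$. After the choice of a generator $\zeta$ of $\mu_\ell$, Kummer theory identifies $\Gal(\tilde N/N'(\mu_\ell))$ with $V^\vee$.

Choose $\gamma\in\Gal(\tilde N/\Q)$ that agrees with $\tilde g$ on $N'$ and fixes $\zeta$. Let $N_g\subseteq N$ be the fixed field of $g$. For $u\in V_{N_g}$, represented by $b\in N_g^*$, write
$$\gamma(\sqrt[\ell]{b})=\zeta^{\kappa(u)}\sqrt[\ell]{b}.$$
This defines a linear form $\kappa$ on $V_{N_g}$. Multiplying $\gamma$ by an element of $V^\vee$ adds the restriction of that element to $\kappa$. So we can arrange that $\kappa=\phi$ on $V_{N_g}$.

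By Chebotarev's theorem, a positive density of primes $p$ are unramified in $\tilde N$ and lie below a prime $\mathfrak P$ with Frobenius element $\gamma$. For these, $p\equiv1\bmod\ell$ and $p\equiv z\bmod R$. Since every $e<\ell$ divides $R$, we get \eqref{star}.

The primes of a subfield $F\subseteq N$ above $p$ correspond, through $\sigma\mapsto\p_\sigma:=\sigma^{-1}\mathfrak P$, to the orbits of $g$ on the embeddings of $F$. The residue degree is the length of the orbit. If $g\sigma=\sigma$, and $u\in V_F$ is represented by an element $b$ that is a unit at $\p_\sigma$, then $\sigma b\in N_g$ and
$$(\sigma b)^{(p-1)/\ell}\equiv\gamma(\sqrt[\ell]{\sigma b})/\sqrt[\ell]{\sigma b}=\zeta^{\phi(\sigma u)}\pmod{\mathfrak P}.$$
Hence $p$ realizes $(g,\phi)$.
\end{proof}

\section{From conductors to embeddings: proof of Theorem \ref{T2}}

By Corollary \ref{easy}, (a) implies (b). The converse, and the last assertion of the theorem, follow from Proposition \ref{cheb} and the next result.

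\begin{prop}\label{witness}
Let $K$ have degree $n$, and suppose that $K$ does not embed into $L$. Assume that $\ell\nmid d_Kd_L$ and $\ell>n$, and also that $\ell>n^{n/2}$ if $K$ is a CM field. Let $N$ be the normal closure of $KL$. There are types $(g_1,\phi_1),\dots,(g_k,\phi_k)$, with $1\leq k\leq n$, such that
$$p_1\cdots p_k\in\Cond_\ell(L)\setminus\Cond_\ell(K)$$
whenever $p_1,\dots,p_k$ are distinct primes that realize them. If $K$ is not a CM field, then $k=1$.
\end{prop}

\begin{proof}
Let $F$ be the maximal totally real subfield of $K$ if $K$ is a CM field, and let $F=K$ otherwise. In both cases $F$ is not a CM field. Put $f=[F:\Q]$, $W=W_F$ and $H=\Gal(N/L)$. All extensions to $K$ of an embedding $\rho\colon F\to N$ have the same image, which we call $K_\rho$.

\emph{Choice of the $g_i$.} We choose $g_1,\dots,g_k\in H$ so that
\begin{equation}\label{kill}
\mbox{if $\rho F\subseteq L$, then some $g_i$ is not the identity on $K_\rho$.}
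\end{equation}
If $F=K$, there is no such $\rho$, and we take $k=1$ and $g_1=1$. If $K$ is a CM field, there are at most $f$ such $\rho$. For each of them, the elements of $H$ that are the identity on $K_\rho$ form a proper subgroup, because $K_\rho\not\subseteq L$. No group is the union of two proper subgroups, so one $g_i$ can serve for two embeddings, and we can take $k=\lceil f/2\rceil$. Note that if $k\geq2$, then $F$ is totally real, $f\geq3$, and $k\leq f-1=\dim W$.

\emph{Conditions on the $\phi_i$.} Let $D\subseteq V^k$ be the diagonal copy of $V_L$. We look for $\phi=(\phi_1,\dots,\phi_k)$ in
$$\Phi=(V^k/D)^\vee=\Big\{\phi\in(V^\vee)^k\ :\ \sum_i\phi_i=0\mbox{ on }V_L\Big\}.$$
Let $\phi\in\Phi$, and let distinct primes $p_i$ realize the types $(g_i,\phi_i)$. Every $g_i$ fixes the inclusion of $L$ in $N$, so $p_1\cdots p_k\in\Cond_\ell(L)$ by Proposition \ref{crit}.

Call a tuple $\boldsymbol\rho=(\rho_1,\dots,\rho_k)$ of embeddings of $F$ \emph{admissible} if $g_i$ is the identity on $K_{\rho_i}$ for every $i$. If $p_1\cdots p_k\in\Cond_\ell(K)$, then Proposition \ref{crit} gives a relation on $V_K$. Restricting it to $W$, we find an admissible $\boldsymbol\rho$ and $a\in(\F_\ell^*)^k$, with $a_1=1$, such that $\sum a_i\,\phi_i\circ\rho_i=0$ on $W$. In other words, $\phi$ vanishes on the image of
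$$T_{\boldsymbol\rho,a}\colon W\longrightarrow V^k/D,\qquad u\mapsto(a_1\rho_1u,\dots,a_k\rho_ku).$$
For given $(\boldsymbol\rho,a)$, the proportion of $\phi\in\Phi$ with this property is $\ell^{-\rank T_{\boldsymbol\rho,a}}$. It therefore suffices to prove that
\begin{equation}\label{union}
\sum_{\boldsymbol\rho\ \mathrm{admissible}}\ \ \sum_{a\,:\,a_1=1}\ell^{-\rank T_{\boldsymbol\rho,a}}<1 .
\end{equation}

\emph{The maps are non-zero.} Suppose that $T_{\boldsymbol\rho,a}=0$. Then $\rho_1W\subseteq V_L$, and $a_i\rho_i=\rho_1$ on $W$ for all $i$. Proposition \ref{units}(i) gives $\rho_1F\subseteq L$. If $k\geq2$, Proposition \ref{units}(ii) gives $\rho_i=\rho_1$ for all $i$. By \eqref{kill}, the tuple $\boldsymbol\rho$ is not admissible.

\emph{The count.} If $k=1$, the sum \eqref{union} has at most $n$ terms, each at most $1/\ell$, and we are done.

Let $k\geq2$, and fix an admissible $\boldsymbol\rho$. Choose a linear map $\pi\colon V\to W$ such that $\pi\rho_1$ is the identity on $W$. An element $u$ of $\ker T_{\boldsymbol\rho,a}$ satisfies
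$$\pi\rho_i(u)=a_i^{-1}u\qquad(i=1,\dots,k).$$
Simultaneous eigenvectors with distinct systems of eigenvalues are linearly independent. So $T_{\boldsymbol\rho,a}$ has a non-zero kernel for at most $f-1$ values of $a$, and each of these contributes at most $1/\ell$. The other values number at most $\ell^{k-1}$, and each contributes $\ell^{-(f-1)}$. Since $k\leq f-1$, the inner sum in \eqref{union} is at most $f/\ell$. The whole sum is at most
$$f^{k+1}/\ell\leq f^f/\ell\leq n^{n/2}/\ell<1.\qedhere$$
\end{proof}

\part{DISCRIMINANTS, INERTIA AND ISOMORPHISM}

\section{From discriminants to conductors: proof of Theorem \ref{T1}}

Clearly (i) implies (ii). In this section we assume (ii). Recall that an extension $M/K$ of degree $r$ satisfies
$$d_M=d_K^{\,r}\,\Nm(\mathfrak d_{M/K}).$$
If it is cyclic of degree $\ell$ with conductor $\mathfrak f$, then $\mathfrak d_{M/K}=\mathfrak f^{\ell-1}$.

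\begin{lem}\label{samed}
We have $d_K=d_L$.
\end{lem}

\begin{proof}
For a prime $p\equiv1\bmod4$ that does not divide $d_K$, the field $K(\sqrt p)$ has discriminant $d_K^2p^{[K:\Q]}$. For large $p$ this number lies in $\Disc(L)$. Every element of $\Disc(L)$ other than $d_L$ is divisible by $d_L^2$. Hence $d_L\mid d_K$, and by symmetry $d_K\mid d_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $d=d_K=d_L$, and suppose that $K\not\cong L$. Then $d>1$, and one of the fields does not embed into the other. Say that $K$ does not embed into $L$, and put $n=[K:\Q]$. Let $N$ be the normal closure of $KL$, and let $w$ be as in Proposition \ref{cheb}. Let $h$ be the narrow class number of $K$, and put
$$B=h\,(2wd^n)^{n(n+d)}.$$
Choose a prime $\ell\equiv-1\bmod4d$ with $\ell>n^{n/2}$ and $\ell>nB+1$.

By Propositions \ref{cheb} and \ref{witness}, there are infinitely many integers
$$m=p_1\cdots p_k\in\Cond_\ell(L)\setminus\Cond_\ell(K),\qquad k\leq n,$$
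such that every $p_i$ exceeds $\ell$, is prime to $d$, and satisfies \eqref{star}. For each of them, $d^\ell m^{\ell-1}\in\Disc(L)$. We contradict (ii) by showing that $d^\ell m^{\ell-1}\notin\Disc(K)$.

Suppose that $M/K$ is abelian of degree $r$, with $d_M=d^\ell m^{\ell-1}$. Since $d^r\mid d_M$, we have $r\leq\ell$. If $r=\ell$, the conductor of $M/K$ has norm $m$, which is impossible. So $r<\ell$.

Let $\p$ be a prime of $K$ above some $p_i$. Let $f_\p$ be its residue degree over $\Q$, and $e_\p$ its ramification index in $M$. As $p_i>r$, the ramification is tame. As $M/K$ is abelian, $e_\p$ divides $\Nm\p-1$, which divides $p_i^{|G|}-1$. By \eqref{star}, we get $e_\p\mid w$. The exponent of $p_1$ in $d_M$ is
$$\ell-1=r\sum_{\p\mid p_1}f_\p\Big(1-\frac1{e_\p}\Big).$$
It follows that
\begin{equation}\label{rbig}
r\mid(\ell-1)w\qquad\mbox{and}\qquad r\geq(\ell-1)/n>B.
\end{equation}

Next let $\q$ be a prime of $K$ above a prime divisor $q$ of $d$. Because $\ell-1\equiv-2\bmod4d$, the $q$-part of $r$ divides $2w$. The inertia group of $\q$ in $M/K$ is a quotient of $\cO_\q^*$, so its order is at most $2w(\Nm\q-1)\leq2wd^n$.

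Only primes that divide $dm$ can ramify in $M/K$, and there are at most $n(n+d)$ of them. Their inertia groups generate a subgroup of $\Gal(M/K)$ of index at most $h$. Hence $r\leq B$, which contradicts \eqref{rbig}.
\end{proof}

\section{Isomorphism from counting series: a unit with small stabilizer}

For small $\ell$, a few proper subspaces can cover a whole vector space, so the count used in Proposition \ref{witness} is not available. We replace it by an averaging argument. The notation is that of \ref{setup}.

\begin{prop}\label{small}
Let $K\subseteq N$ have degree $n\geq7$ prime to $\ell$, and put $H=\Gal(N/K)$. There is a non-zero $u\in W_K$ such that the stabilizer $J\subseteq G$ of the line $\F_\ell u$ satisfies $[J:H]\leq6$.
\end{prop}

\begin{proof}
Put $s=s_K$. Then $s\geq4$, $n\leq2s$ and $\dim W_K=s-1$. For a coset $xH\in G/H$, let $P_x$ be the proportion of non-zero $u\in W_K$ with $xu\in\F_\ell u$. The average of $[J:H]$ over all non-zero $u$ is $\sum_xP_x$. We show that this sum is less than $7$.

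The trivial coset contributes $1$. For any other coset, let $J_x$ be the group generated by $H$ and $x$, and let $F\subsetneq K$ be its fixed field. The vectors counted by $P_x$ lie in the subspaces
$$W_\chi=\{u\in W_K\ :\ yu=\chi(y)u\mbox{ for all }y\in J_x\},$$
where $\chi\colon J_x\to\F_\ell^*$ is a character that is trivial on $H$. The sum of these subspaces is direct. By convexity of $t\mapsto\ell^t$, the proportion of non-zero vectors that lie in a given subspace of dimension $\delta\leq s/2$ is
\begin{equation}\label{convex}
\frac{\ell^\delta-1}{\ell^{s-1}-1}\leq\frac{2\delta}{s}\cdot\frac{\ell^{s/2}-1}{\ell^{s-1}-1}\leq\frac{2\delta}{s}\,\ell^{1-s/2}.
\end{equation}

Suppose first that $[K:F]\geq3$. Every infinite place of $F$ then has at least two places of $K$ above it, so $s_F\leq s/2$. The fixed field $F'$ of $\ker\chi$ lies in $K$ and is cyclic over $F$. By Lemma \ref{descent}, $W_\chi$ lies in $W_{F'}$ and has dimension at most $s_F$. Summing \eqref{convex} over $\chi$ gives
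$$P_x\leq2\ell^{1-s/2}.$$

Now suppose that $[K:F]=2$. Then $x$ induces an involution of $K$. Let $c_x$ be the number of infinite places that it fixes, so that $s_F=(s+c_x)/2$. The $(-1)$-eigenspace has dimension $(s-c_x)/2$, so by \eqref{convex} it contributes at most $\ell^{1-s/2}$. The $(+1)$-eigenspace $W_F$ has codimension $(s-c_x)/2$. Again by convexity, it contributes at most
$$\ell^{(c_x-s)/2}\leq\ell^{-s/2}+c_x/s.$$
Hence $P_x\leq2\ell^{1-s/2}+c_x/s$.

An infinite place is fixed by at most one involution of $K$, so $\sum c_x\leq s$. Altogether,
$$\sum_xP_x\leq2+2(n-1)\ell^{1-s/2}\leq2+2(2s-1)\,3^{1-s/2}.$$
The right side equals $20/3$ at $s=4$ and is decreasing for $s\geq4$.
\end{proof}

\section{Isomorphism from counting series: proof of Theorem \ref{T3}}

\begin{se}\label{perlis}
We use the following fact (\cite{Perlis}; see also \cite{BdS}). Let $H$ and $H'$ be subgroups of a finite group $J$, with $[J:H]\leq6$. If every element of $J$ has equally many fixed points on $J/H$ and on $J/H'$, then $H$ and $H'$ are conjugate in $J$.
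\end{se}

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly (i) implies (iii). Assume (iii), and put $n=[K:\Q]$.

Every discriminant that occurs in $Z_{K,\ell}$ is divisible by $d_K^\ell$. For a prime $p\equiv1\bmod\ell$ that does not divide $d_K$, the compositum of $K$ with the subfield of degree $\ell$ of $\Q(\mu_p)$ has discriminant $d_K^\ell p^{n(\ell-1)}$. So $d_K^\ell$ is the greatest common divisor of the discriminants that occur. Hence $d_K=d_L$. It follows that the normal closure $N$ of $KL$ is unramified at $\ell$. It also follows that $K$ and $L$ have equally many cyclic extensions of degree $\ell$ with any given conductor norm.

Fix a primitive $\ell$-th root of unity $\omega\in\mathbb C$. For $u\in V_K$, define a function on types by
$$\theta_{K,u}(g,\phi)=\sum_{\substack{\sigma\colon K\to N\\ g\sigma=\sigma}}\ \sum_{a\in\F_\ell^*}\omega^{\phi(a\sigma u)}.$$
Let $t_1,\dots,t_k$ be any types, with $k\geq1$ and repetitions allowed. By Proposition \ref{cheb} they are realized by distinct primes $p_1,\dots,p_k$. For a linear form $\lambda$ on $V_K$, the average of $\omega^{\lambda(u)}$ over $u\in V_K$ is $1$ if $\lambda=0$, and $0$ otherwise. So by Proposition \ref{crit}, the number of cyclic extensions of $K$ of degree $\ell$ with conductor norm $p_1\cdots p_k$ is
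$$c_K\sum_{u\in V_K}\prod_{i=1}^k\theta_{K,u}(t_i),\qquad\mbox{where } c_K=\frac{|\Cl_K/\ell|}{(\ell-1)|V_K|}>0 .$$
The same formula holds for $L$. Therefore
\begin{equation}\label{moments}
c_K\sum_{u\in V_K}\prod_{i=1}^k\theta_{K,u}(t_i)=c_L\sum_{u'\in V_L}\prod_{i=1}^k\theta_{L,u'}(t_i).
\end{equation}

Each product in \eqref{moments} is a homomorphism from the free semigroup on the set of types to $(\mathbb C,\times)$. It is not identically zero, as the type $(1,0)$ shows. By Dedekind's lemma, distinct homomorphisms of this kind are linearly independent. Since the coefficients are positive, for every $u\in V_K$ there is $u'\in V_L$ with $\theta_{K,u}=\theta_{L,u'}$. Fourier inversion in the variable $\phi\in V^\vee$ now gives, for all $g\in G$ and $y\in V$,
\begin{equation}\label{fourier}
\#\{(\sigma,a): g\sigma=\sigma,\ a\sigma u=y\}=\#\{(\tau,a): g\tau=\tau,\ a\tau u'=y\}.
\end{equation}
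Here $\sigma$ and $\tau$ run over the embeddings of $K$ and $L$ into $N$, and $a$ runs over $\F_\ell^*$.

Summing \eqref{fourier} over $y$ shows that every $g\in G$ fixes equally many embeddings of $K$ and of $L$. If $n\leq6$, we conclude by \ref{perlis}.

If $n\geq7$, take $u$ and $J$ from Proposition \ref{small}. With $g=1$ and $y=u$, equation \eqref{fourier} provides $\tau$ and $a$ such that $a\tau u'=u$. Replacing $(L,u')$ by $(\tau L,a\tau u')$ does not change the right side of \eqref{fourier}, so we may assume that $u'=u$. Then $J$ contains both $H=\Gal(N/K)$ and $H'=\Gal(N/L)$. For $g\in J$ and $y=u$, the two sides of \eqref{fourier} are the numbers of fixed points of $g$ on $J/H$ and on $J/H'$. Since $[J:H]\leq6$, the groups $H$ and $H'$ are conjugate by \ref{perlis}. Hence $K\cong L$.
\end{proof}

\section{Inertia groups and idempotents: proof of Theorem \ref{T4}}

\begin{se}
For any set $S$ of finite primes of $K$, put
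$$I_S=\vartheta\Big(\prod_{\p\in S}\cO_\p^*\Big).$$
This is the closed subgroup of $G_K^{\ab}$ generated by the $I_\p$ with $\p\in S$. Clearly (i) implies (iv) and (v). For the converse we pass through the following condition:
\begin{quote}
(vi) \emph{There are an isomorphism of abstract groups $\psi\colon G_K^{\ab}\isomto G_L^{\ab}$ and a bijection $\p\mapsto\p'$ of finite primes such that $\psi(I_S)=I_{S'}$ for every set $S$, where $S'$ is the image of $S$.}
\end{quote}
By continuity, (iv) implies (vi).
\end{se}

\begin{lem}
Condition \textup{(v)} implies \textup{(vi)}.
\end{lem}

\begin{proof}
The map $\gamma\mapsto[\gamma,1]$ identifies $G_K^{\ab}$ with the group of invertible elements of $X_K$. Let $\epsilon_S$ be the adele that is $0$ on $S$ and $1$ elsewhere, and put $e_S=[1,\epsilon_S]$.

If $[\gamma,x]$ is idempotent, there is $u\in\hat\cO_K^*$ with $\gamma^2=\vartheta(u)^{-1}\gamma$ and $x^2=ux$. Then $\gamma=\vartheta(u)^{-1}$ and $x=u\epsilon_S$ for some $S$, so $[\gamma,x]=e_S$. The $e_S$ are distinct, and $e_Se_T=e_{S\cup T}$. An isomorphism $X_K\isomto X_L$ thus induces an order isomorphism between the power sets of the two sets of primes. Such a map comes from a bijection of primes. Finally, the definition of $X_K$ gives
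$$I_S=\{\gamma\in G_K^{\ab}:\gamma e_S=e_S\}.\qedhere$$
\end{proof}

\begin{lem}
Condition \textup{(vi)} implies that $\Cond_\ell(K)=\Cond_\ell(L)$ for every odd prime $\ell$.
\end{lem}

\begin{proof}
The kernel of $\vartheta$ lies in the closure of $\cO_K^*$ in $\hat\cO_K^*$. By Chevalley's theorem \cite{Chev}, every subgroup of finite index in $\cO_K^*$ contains a congruence subgroup of modulus prime to $\p$. So an element of this closure that is trivial away from $\p$ is trivial. Hence
$$I_\p\cong\cO_\p^*\cong\mu(K_\p)\times\Z_p^{[K_\p:\Q_p]},$$
where $p$ is the residue characteristic. The abstract group $I_\p$ determines $p$, as the only prime by which $I_\p/\mathrm{torsion}$ is not divisible. It also determines $\Nm\p-1$, as the order of its prime-to-$p$ torsion. Therefore $\Nm\p'=\Nm\p$.

Let $S$ be a non-empty finite set of primes that do not divide $\ell$, and let $T$ be its complement. The group $G_K^{\ab}/I_T$ is topologically finitely generated, so its subgroup of $\ell$-th powers is open. Hence the cyclic extensions of degree $\ell$ with conductor $\prod_{\p\in S}\p$ correspond to the abstract subgroups of index $\ell$ in $G_K^{\ab}$ that contain $I_T$ and none of the $I_\p$ with $\p\in S$. This description is preserved by $\psi$.
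\end{proof}

For large $\ell$, Theorem \ref{T2} now shows that each of $K$ and $L$ embeds into the other. This proves Theorem \ref{T4}. \qed

\begin{remark}
Not every isomorphism of monoids comes from an isomorphism of fields. For $K=\Q(\sqrt{-7})$ we have $X_K=\hat\cO_K/\{\pm1\}$, and one can interchange the two factors $\Z_p$ above a single split prime $p$.
\end{remark}

\section{Limits of the results}

We first show that products of several primes are needed in Theorem \ref{T2}.

\begin{prop}\label{cmex}
There are non-isomorphic CM fields $K$ and $L$ of degree $8$ such that, for every large $\ell$, the sets $\Cond_\ell(K)$ and $\Cond_\ell(L)$ contain the same prime numbers, with finitely many exceptions.
\end{prop}

\begin{proof}
Let $F$ be a real cyclic quartic field. Choose a totally negative $b_0\in F$ that has valuation $1$ at one prime above a completely split rational prime, and valuation $0$ at the other three. Its conjugates $b_0,\dots,b_3$ are independent modulo squares. Put
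$$K=F(\sqrt{b_0}),\qquad L=F(\sqrt{b_1b_2b_3}).$$
An isomorphism would preserve $F$ and make some $b_i\cdot b_1b_2b_3$ a square. So $K\not\cong L$.

For large $\ell$ we have $V_K=V_L=W_F$. Apart from finitely many exceptions, a prime $p$ in either set is $1$ modulo $\ell$, splits completely in $F$, and satisfies $\lambda_\p=0$ on $W_F$ for some prime $\p\mid p$ of $F$. Since $F$ is normal, the last condition then holds for every $\p\mid p$.

Take such a $p$, fix $\p\mid p$, and let $\varepsilon_i=\pm1$ be the quadratic symbol of $b_i$ at $\p$. Put $\varepsilon=\varepsilon_0\varepsilon_1\varepsilon_2\varepsilon_3$. Then $p\notin\Cond_\ell(K)$ exactly when all $\varepsilon_i=-1$, and $p\notin\Cond_\ell(L)$ exactly when all $\varepsilon\varepsilon_i=-1$. Both conditions force $\varepsilon=1$, so they are equivalent.
\end{proof}

For a global function field, $X_K$ is defined by the same formula, with $\hat\cO_K$ the product over all places \cite{CLMS}. The result \textbf{(Y3)} holds for these fields, but Theorem \ref{T4} does not.

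\begin{prop}\label{ff}
The function fields $K$ and $L$ of the elliptic curves
$$y^2=x^3+2\qquad\mbox{and}\qquad y^2=x^3+4x+1$$
over $\F_{13}$ are not isomorphic. They satisfy \textup{(iv)}, and $X_K\cong X_L$ as topological monoids.
\end{prop}

\begin{proof}
Only the first curve has $j=0$, so the fields are not isomorphic. Both curves have $19$ rational points, so they have the same zeta function.

Let $E$ be the curve of $K$, and let $C^0$ be the group of idele classes of degree zero. Then $G_K^{\ab}\cong C^0\times\hat\Z$, and $C^0$ contains $\hat\cO_K^*/\F_{13}^*$ with index $19$. Choose an idele $a$ of degree zero that generates the quotient, and write $a^{19}=bu$ with $b\in K^*$ and $u\in\hat\cO_K^*$. The group $C^0$ arises from $\hat\cO_K^*/\F_{13}^*$ by adjoining a $19$-th root of $u$. By changing $a$ we can multiply $u$ by any $19$-th power in $\hat\cO_K^*$. Define $u'$ in the same way for $L$. It suffices to find an isomorphism of topological monoids $\hat\cO_K\isomto\hat\cO_L$, given place by place, that fixes $\F_{13}^*$ and sends $u$ to $u'$ modulo $19$-th powers.

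Places of equal degree have isomorphic completed local $\F_{13}$-algebras. The group $\cO_v^*/19$ has order $1$ or $19$. Its non-zero elements are permuted transitively by continuous monoid automorphisms of $\cO_v$ that fix $\F_{13}^*$: one fixes a uniformizer and raises the $19$-primary factor of $\cO_v^*$ to a power prime to $19$. Call $v$ \emph{marked} if $u_v$ is not a $19$-th power. It remains to show that the number $\beta_m$ of marked places of degree $m$ depends only on the zeta function.

If $13^m\not\equiv1\bmod19$, then $\beta_m=0$. For the other $m$, consider the cover $E'\to E$ given by $z^{19}=b$. The divisor of $b$ is $19$ times a divisor whose class has order $19$, so the cover is \'etale and geometrically connected. Thus $E'$ has genus one and is isogenous to $E$, and $|E'(\F_{13^m})|=|E(\F_{13^m})|$. The fibre over a point of $E(\F_{13^m})$ has $0$ or $19$ points in $E'(\F_{13^m})$. If the point belongs to a place $v$ of degree $j$, the first case occurs exactly when $v$ is marked and $19\nmid m/j$. Hence
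$$\sum_{j\mid m,\ 19\nmid m/j}j\,\beta_j=\frac{18}{19}\,|E(\F_{13^m})|,$$
which determines $\beta_m$ recursively.
\end{proof}

\begin{remark}
In Theorem \ref{T3}, the prime $\ell$ has to avoid a finite set that depends on $K$. We have not decided whether there is a single prime $\ell$ such that $Z_{K,\ell}$ determines every number field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~Angelakis and P.~Stevenhagen, \emph{Imaginary quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open Book Ser.\ 1 (2013), 21--39.

\bibitem{Bauer} M.~Bauer, \emph{Zur Theorie der algebraischen Zahlk\"orper}, Math.\ Ann.\ 77 (1916), 353--356.

\bibitem{BdS} W.~Bosma and B.~de Smit, \emph{On arithmetically equivalent number fields of small degree}, ANTS V, Lecture Notes in Comput.\ Sci.\ 2369 (2002), 67--79.

\bibitem{Chev} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J.\ Math.\ Soc.\ Japan 3 (1951), 36--44.

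\bibitem{CDO} H.~Cohen, F.~Diaz y Diaz and M.~Olivier, \emph{On the density of discriminants of cyclic extensions of prime degree}, J.\ Reine Angew.\ Math.\ 550 (2002), 169--209.

\bibitem{CSLMS} G.~Cornelissen, B.~de Smit, X.~Li, M.~Marcolli and H.~Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res.\ Number Theory 5 (2019), art.\ 7.

\bibitem{CLMS} G.~Cornelissen, X.~Li, M.~Marcolli and H.~Smit, \emph{Reconstructing global fields from dynamics in the abelianized Galois group}, Selecta Math.\ 25 (2019); arXiv:1706.04517.

\bibitem{CM} G.~Cornelissen and M.~Marcolli, \emph{Quantum statistical mechanics, $L$-series and anabelian geometry}, arXiv:1009.0736.

\bibitem{CS} C.~Corrales-Rodrig\'a\~nez and R.~Schoof, \emph{The support problem and its elliptic analogue}, J.\ Number Theory 64 (1997), 276--290.

\bibitem{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent.\ Math.\ 59 (1980), 227--286.

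\bibitem{dSP} B.~de Smit and R.~Perlis, \emph{Zeta functions do not determine class numbers}, Bull.\ Amer.\ Math.\ Soc.\ 31 (1994), 213--215.

\bibitem{G} F.~Ga{\ss}mann, \emph{Bemerkungen zur vorstehenden Arbeit von Hurwitz}, Math.\ Z.\ 25 (1926), 665--675.

\bibitem{Gras} G.~Gras, \emph{Class field theory: from theory to practice}, Springer, 2003.

\bibitem{GM} G.~Gras and A.~Munnier, \emph{Extensions cycliques $T$-totalement ramifi\'ees}, Publ.\ Math.\ Besan\c con, 1998.

\bibitem{Klingen} N.~Klingen, \emph{Arithmetical similarities}, Oxford University Press, 1998.

\bibitem{KP} P.~Koymans and C.~Pagano, \emph{Two-step nilpotent extensions are not anabelian}, Math.\ Z.\ 306 (2024).

\bibitem{Mo} S.~Mochizuki, \emph{A version of the Grothendieck conjecture for $p$-adic local fields}, Internat.\ J.\ Math.\ 8 (1997), 499--506.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

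\bibitem{Perlis} R.~Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J.\ Number Theory 9 (1977), 342--360.

\bibitem{Prasad} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv.\ Math.\ 312 (2017), 198--208.

\bibitem{ST} M.~Sa\"idi and A.~Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, J.\ Reine Angew.\ Math.\ 789 (2022), 153--186.

\bibitem{Smit1} H.~Smit, \emph{$L$-series and isomorphisms of number fields}, arXiv:1901.06198.

\bibitem{Smit2} H.~Smit, \emph{$L$-series and homomorphisms of number fields}, 2021.

\bibitem{Sol} P.~Solomatin, \emph{A note on number fields sharing the list of Dedekind zeta-functions of abelian extensions with some applications towards the Neukirch--Uchida theorem}, arXiv:1901.09243.

\bibitem{Wright} D.~J.~Wright, \emph{Distribution of discriminants of abelian extensions}, Proc.\ London Math.\ Soc.\ 58 (1989), 17--50.

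\bibitem{Yal} B.~Yalkinoglu, \emph{On arithmetic models and functoriality of Bost--Connes systems}, with an appendix by S.~Neshveyev, Invent.\ Math.\ 191 (2013), 383--425.

\bibitem{Zheng} Z.~Zheng, \emph{Mono-reconstruction of number fields via $L$-series}, arXiv:2612.20957.

\end{thebibliography}

\end{document}
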